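\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\PM}{\mathcal P(M)}
\newcommand{\Res}{\mathcal R}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\kl}{\underline{\kappa}}
\newcommand{\ku}{\bar{\kappa}}
\newcommand{\e}{\mathrm e}
\newcommand{\dif}{\,\mathrm d}

\title{A short coupling proof for the stochastic approximation of quasi-stationary distributions of killed diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

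\begin{abstract}
A diffusion on a compact manifold is killed at a state-dependent rate and restarted from a weighted average of its own past positions. Wang, Roberts and Steinsaltz showed that, after a change of time, the weighted occupation measure is almost surely an asymptotic pseudo-trajectory of a deterministic semiflow, and hence converges to the quasi-stationary distribution. We prove their theorem using one coupling, the convergence of $L^2$-bounded martingales and Gronwall's inequality. No generator, Poisson equation, It\^o formula or gradient estimate is needed. The hypotheses also become weaker: the step size need only be continuous and square integrable, with infinite integral.

\textit{Keywords:} asymptotic pseudo-trajectory, coupling, killed diffusion, quasi-stationary distribution, stochastic approximation.
\end{abstract}

\section{Introduction}

This paper concerns a method for computing the quasi-stationary distribution of a killed diffusion from a single simulated path. If a Markov process $Y$ is killed at time $\tau_\partial$, a probability measure $\pi$ is \textit{quasi-stationary} when
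\[
\P_\pi(Y_t\in\cdot\mid\tau_\partial>t)=\pi\qquad\text{for all }t\ge0.
\]
In quasi-stationary Monte Carlo \cite{PFJR} the killing is designed to make $\pi$ a Bayesian posterior, so that such a method becomes a sampling algorithm. Wang, Roberts and Steinsaltz \cite{WRS} analysed the process behind one of these algorithms, known as ReScaLE. Our purpose is to give a simple proof of their result.

The process lives on a compact Riemannian manifold $M$. A particle $X$ moves like a solution of
\begin{equation}
\mathrm dY_t=\nabla A(Y_t)\dif t+\mathrm dW_t,
\label{eq:SDE}
\end{equation}
with $W$ a Brownian motion on $M$, and is killed at rate $\kappa(X_{t-})$. If it is killed at time $t$, it restarts at once from a fresh sample of
\begin{equation}
\mu_t=\frac{r\mu_0+\int_0^t\eta_u\,\delta_{X_{u-}}\dif u}{r+g(t)},\qquad g(t):=\int_0^t\eta_u\dif u.
\label{eq:mu}
\end{equation}
The constant $r>0$, the probability measure $\mu_0$, the deterministic weights $\eta$ and the starting point $X_0$ are given.

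\subsection{Main results}

Put $h(t)=g^{-1}(r\e^t-r)$ and $\zeta_t=\mu_{h(t)}$. Let $\Res$ be the resolvent of the killed diffusion, let $\Pi(\nu)=\nu\Res/\nu\Res1$, and let $\Phi$ be the semiflow of the equation $\dot\nu=-\nu+\Pi(\nu)$. These objects are defined in Sections \ref{sec:prelim} and \ref{sec:flow}, as is the metric $d_w$ for weak-* convergence. The following statements contain Theorem 1.1 and Corollary 1.3 of \cite{WRS}.

\begin{theorem}
\label{thm:main}
Let Assumptions \ref{as:M}--\ref{as:eta} of Section \ref{sec:background} hold. Almost surely, for every $T>0$,
\begin{equation}
\lim_{t\to\infty}\sup_{s\in[0,T]}d_w\big(\zeta_{t+s},\Phi_s(\zeta_t)\big)=0.
\label{eq:APT}
\end{equation}
\end{theorem}

\begin{remark}
Property \eqref{eq:APT} is the definition of an \textit{asymptotic pseudo-trajectory} of $\Phi$; see \cite{B99}. None of the general theory of such trajectories will be used.
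\end{remark}

\begin{corollary}
\label{cor:conv}
Under the same assumptions, the killed diffusion has a unique quasi-stationary distribution $\pi$, and almost surely $\mu_t\to\pi$ in the weak-* sense.
\end{corollary}

Restarting from the occupation measure goes back to Aldous, Flannery and Palacios \cite{AFP}. In discrete time it has been studied as a stochastic approximation on finite \cite{BC,BGZ} and compact \cite{BCP} spaces. The proof in \cite{WRS} follows that line of work. It solves a Poisson equation depending on $\mu_t$, differentiates the solution in time, applies It\^o's formula with jumps and estimates five error terms, one of them through a gradient bound for the semigroup. The Poisson equation is also the route to \eqref{eq:APT} in the recent finite-state study \cite{BBG}, where the steps are eventually monotone.

A second route looks at the process only at its rebirth times. It is taken by Mailler and Villemonais \cite{MV}, through measure-valued P\'olya urns on noncompact spaces, and by Bena\"im, Champagnat and Villemonais \cite{BCV} for killing at a boundary. Their results on diffusions concern the unweighted occupation measure, and do not cover the time-dependent weights of Theorem \ref{thm:main}.

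Our proof rests on one observation. Over a time interval of fixed length $\ell$ the rebirth distribution hardly changes, and with probability $1-\e^{-\ell\inf\kappa}$ there is a killing that would have occurred wherever the particle was. So, given the past up to time $t-\ell$, the law of $X_t$ is close to $\Pi(\mu_{t-\ell})$. What remains of the noise after this conditioning is a sum of two martingales. The whole probabilistic argument consists of Lemmas \ref{lem:inv} and \ref{lem:coupling} and Proposition \ref{prop:noise}.

The ingredients have well-known sources. Coupling an adaptive process with a frozen copy over a fixed lag is the method of Roberts and Rosenthal \cite{RR} for adaptive Markov chain Monte Carlo. Deriving a strong law from lagged conditional expectations is the mixingale idea of McLeish \cite{McL}, applied to adaptive chains in \cite{AR}. The lower bound on $\kappa$ is already used in \cite{WRS} to couple two processes with the same fixed rebirth distribution, as a step towards the Poisson equation. The point here is that this coupling can be applied to $X$ itself, and that the analysis built on the Poisson equation then becomes unnecessary. We quote no result from these papers. Apart from textbook probability, the only input is the existence of the diffusion \eqref{eq:SDE} and of its positive continuous transition density.

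Section \ref{sec:prelim} gives the assumptions and introduces the fixed rebirth processes. Section \ref{sec:flow} defines $\Phi$ and shows that it converges to $\pi$; the latter fact is needed only for the corollary. The main results are proved in Section \ref{sec:APT}, and Section \ref{sec:noncompact} notes what survives without compactness.

\section{Preliminaries}
\label{sec:prelim}

\subsection{General background}
\label{sec:background}

\begin{assumption}
\label{as:M}
The smooth Riemannian manifold $M$ is compact, connected and has no boundary, and $A\in C^\infty(M)$.
\end{assumption}

The solution $Y$ of \eqref{eq:SDE} is then a nonexplosive strong Markov process with continuous paths \cite[Chapter 1]{Hsu}. For each $t>0$ it has a transition density with respect to the volume $\mathrm dy$ which is continuous and strictly positive on $M\times M$ \cite[Chapters 7 and 8]{Gri}.

\begin{assumption}
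\label{as:kappa}
The rate $\kappa$ is Borel, and $0<\kl\le\kappa\le\ku<\infty$ for some constants $\kl,\ku$. We write $\rho=\ku/\kl$.
\end{assumption}

\begin{assumption}
\label{as:eta}
The weight $\eta:\R_+\to\R_+$ is continuous and is positive on $(0,\infty)$, and $g(t)\to\infty$. The step size $\alpha_t:=\eta_t/(r+g(t))$ satisfies $\int_0^\infty\alpha_t^2\dif t<\infty$.
\end{assumption}

These conditions follow from Assumptions 1--4 of \cite{WRS}, which require in addition that $\kappa$ be smooth, that $\eta$ be $C^1$, that $\alpha_t\to0$ and that $\sum_n\int_{h(n)}^\infty\alpha_t^2\dif t<\infty$. Note that $h$ is the inverse of the map $t\mapsto\log(1+g(t)/r)=\int_0^t\alpha_u\dif u$. Thus $h(t)\to\infty$ and
\begin{equation}
\int_{h(t)}^{h(t+s)}\alpha_u\dif u=s.
\label{eq:clock}
\end{equation}

Let $\PM$ be the set of Borel probability measures on $M$, and $\B$ the set of Borel functions $f:M\to[-1,1]$. The total variation norm is $\|\nu\|_1=\sup_{f\in\B}|\nu f|$. Given a sequence $(f_i)_{i\ge1}$ dense in the unit ball of $C(M)$, set
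\[
d_w(\mu,\nu)=\sum_{i\ge1}2^{-i}|\mu f_i-\nu f_i|.
\]

We construct $X$ by thinning. Take a Poisson process of rate $\ku$, with points $\sigma_j$ carrying independent marks $U_j$ uniform on $[0,\ku]$. Between these points $X$ moves according to \eqref{eq:SDE}. At $\sigma_j$ it is killed, and restarted from $\mu_{\sigma_j}$, if and only if $U_j\le\kappa(X_{\sigma_j-})$. Along a given diffusion path the probability of no killing by time $t$ is $\exp(-\int_0^t\kappa(Y_u)\dif u)$, so this is the process of the introduction. Let $(\F_t)$ be its natural filtration. Conditionally on $\F_s$, the future of $X$ is generated by the same rule from $(X_s,\mu_s)$, with a fresh marked Poisson process on $(s,\infty)$. There are finitely many jumps in bounded time, so we may write $X_u$ for $X_{u-}$ in time integrals.

\subsection{Fixed rebirth processes}

The semigroup and the resolvent of the killed diffusion are the positive kernels
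\[
S_tf(x)=\E_x\Big[f(Y_t)\,\e^{-\int_0^t\kappa(Y_u)\dif u}\Big],\qquad\Res=\int_0^\infty S_t\dif t.
\]
Since $\e^{-\ku t}\le S_t1\le\e^{-\kl t}$, we have $1/\ku\le\Res1\le1/\kl$. Hence $K:=\kl\Res$ maps $\B$ into itself, and $K1\ge1/\rho$. For $\mu\in\PM$ put
\[
\Pi(\mu)=\frac{\mu\Res}{\mu\Res1}=\frac{\mu K}{\mu K1}.
\]
For $\mu,\nu\in\PM$ and $f\in\B$,
\begin{equation}
\begin{split}
|\Pi(\mu)f-\Pi(\nu)f|&=\frac{\big|(\mu-\nu)Kf-\big(\Pi(\nu)f\big)\,(\mu-\nu)K1\big|}{\mu K1}\\
&\le\rho\,|(\mu-\nu)Kf|+\rho\,|(\mu-\nu)K1|.
\end{split}
\label{eq:Lip}
\end{equation}

The \textit{fixed rebirth process} FR($\mu$) is constructed like $X$, except that it always restarts from $\mu$. It is a time-homogeneous Markov process. The next lemma is the usual cycle formula for a regenerative process (\textit{cf.} \cite[Chapter VI]{Asm}), with its usual proof.

\begin{lemma}
\label{lem:inv}
The measure $\Pi(\mu)$ is invariant for the FR($\mu$) process.
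\end{lemma}

\begin{proof}
Let $Z$ be this process with $Z_0\sim\mu$, let $(P_t)$ be its semigroup and let $\sigma$ be its first killing time. Then $\mu\Res f=\E\int_0^\sigma f(Z_u)\dif u$ for all $f\in\B$. The event $\{u<\sigma\}$ is decided by time $u$, so the Markov property gives
\[
\mu\Res P_tf=\E\int_0^\sigma f(Z_{u+t})\dif u
=\mu\Res f+\E\int_\sigma^{\sigma+t}f(Z_u)\dif u-\E\int_0^tf(Z_u)\dif u.
\]
The last two terms cancel, because $Z_{\sigma+\cdot}$ has the same law as $Z$.
\end{proof}

\section{Deterministic Flow}
\label{sec:flow}

\subsection{Basic properties}

We define $\Phi$ as in \cite{BCP,WRS}. As $\Res$ is bounded, $\e^{t\Res}$ is given by its power series. For $\mu\in\PM$ the function $s_\mu(t)=\log(\mu\e^{t\Res}1)$ vanishes at $0$ and has derivative
\[
s_\mu'(t)=\frac{\mu\e^{t\Res}\Res1}{\mu\e^{t\Res}1}\in[1/\ku,1/\kl].
\]
It therefore has a $C^1$ inverse $\tau_\mu:\R_+\to\R_+$, with $\tau_\mu(s)\le\ku s$. Set
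\begin{equation}
\Phi_s(\mu)=\frac{\mu\e^{\tau_\mu(s)\Res}}{\mu\e^{\tau_\mu(s)\Res}1}=\e^{-s}\mu\e^{\tau_\mu(s)\Res}.
\label{eq:Phi}
\end{equation}
Differentiating the last expression and using $\tau_\mu'(s)=1/(\Phi_s(\mu)\Res1)$, we obtain for $f\in\B$
\begin{equation}
\Phi_s(\mu)f=\mu f+\int_0^sF(\Phi_u(\mu))f\dif u,\qquad F(\nu):=-\nu+\Pi(\nu).
\label{eq:ODE}
\end{equation}

\begin{remark}
We shall not need the fact that $\Phi$ is a semiflow, but it is quickly checked. The measure $\Phi_s(\mu)$ is the only probability measure of the form $\e^{-s}\mu\e^{t\Res}$ with $t\ge0$, which gives $\Phi_s\circ\Phi_u=\Phi_{s+u}$. For $f\in\B$, the identity $\Res f=\int_0^\delta S_tf\dif t+S_\delta\Res f$ shows that $\Res f$ is uniformly within $(1+\rho)\delta$ of the continuous function $x\mapsto\E_x[\Res f(Y_\delta)]$. So $\Res f$ is continuous, and $(t,\mu)\mapsto\mu\e^{t\Res}$ is weak-* continuous. Since $s_\mu'\ge1/\ku$, the maps $(s,\mu)\mapsto\tau_\mu(s)$ and $\Phi$ are continuous as well.
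\end{remark}

\subsection{Stability of $\pi$}

This subsection is not used in the proof of Theorem \ref{thm:main}. For a nonzero finite positive measure $\mu$, write $\Psi_t(\mu)=\mu S_t/\mu S_t1$ for the law at time $t$ conditioned on survival. The following lemma is classical (\textit{cf.} \cite{Bir,CV}); we include the standard contraction argument.

\begin{lemma}
\label{lem:QSD}
There is a unique quasi-stationary distribution $\pi$. For some $c\in(0,1)$,
\[
\|\Psi_t(\mu)-\pi\|_1\le2(1-c)^{\lfloor t\rfloor}\qquad\text{for all }\mu\in\PM,\ t\ge0.
\]
\end{lemma}

\begin{proof}
The density of $Y_1$ is positive and continuous and $\kappa$ is bounded, so there are constants $0<a<b$ with $a\dif y\le S_1(x,\mathrm dy)\le b\dif y$ for all $x$. Put $c=a/b$. Fix $f\in\B$, and let $u_t=S_tf/S_t1$ and $H_t=[\inf u_t,\sup u_t]\subset[-1,1]$. For every $\mu$,
\[
\Psi_t(\mu)f=\frac{\mu(u_t\,S_t1)}{\mu(S_t1)}\in H_t.
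\]
Taking $\mu=\delta_xS_s$ shows that $H_{t+s}\subset H_t$. For $s=1$ it expresses $u_{t+1}(x)$ as the mean of $u_t$ under a probability measure which dominates $c\,m_t$, where $m_t$ is the probability measure proportional to $S_t1(y)\dif y$. As $m_t$ does not depend on $x$, the lengths satisfy $|H_{t+1}|\le(1-c)|H_t|$. Therefore
\[
\|\Psi_t(\mu)-\Psi_{t'}(\nu)\|_1\le2(1-c)^{\lfloor t\rfloor}\qquad(t'\ge t,\ \mu,\nu\in\PM).
\]
By completeness, $\Psi_t(\mu)$ converges at the stated rate to a limit $\pi\in\PM$ independent of $\mu$. Letting $t\to\infty$ in $\Psi_s(\Psi_t(\mu))=\Psi_{s+t}(\mu)$ gives $\Psi_s(\pi)=\pi$, so $\pi$ is quasi-stationary. Any quasi-stationary distribution is fixed by every $\Psi_t$, and hence equals $\pi$.
\end{proof}

To pass from $\Psi$ to $\Phi$ we use, as in \cite[Proposition 3.1]{BCV}, the formula
\begin{equation}
\Res^k=\int_0^\infty\frac{t^{k-1}}{(k-1)!}\,S_t\dif t,\qquad k\ge1,
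\label{eq:powers}
\end{equation}
which follows by induction from the semigroup property.

\begin{proposition}
\label{prop:attract}
As $s\to\infty$, $\sup_{\mu\in\PM}\|\Phi_s(\mu)-\pi\|_1\to0$.
\end{proposition}

\begin{proof}
Write $\tau=\tau_\mu(s)\le\ku s$. By \eqref{eq:Phi} and \eqref{eq:powers}, $\Phi_s(\mu)=\int\Psi_t(\mu)\,w(\mathrm dt)$, where
\[
w(\mathrm dt)=\e^{-s}\,(\mu S_t1)\Big(\delta_0(\mathrm dt)+\sum_{k\ge1}\frac{\tau^kt^{k-1}}{k!\,(k-1)!}\dif t\Big).
\]
Evaluating at the function $1$ shows that $w$ is a probability measure on $\R_+$. For $L=s/(16\ku)$,
\[
w([0,L])\le\e^{-s}\sum_{k\ge0}\frac{(\tau L)^k}{(k!)^2}\le\e^{-s+2\sqrt{\tau L}}\le\e^{-s/2}.
\]
Lemma \ref{lem:QSD} now gives $\|\Phi_s(\mu)-\pi\|_1\le2\e^{-s/2}+2(1-c)^{\lfloor L\rfloor}$.
\end{proof}

\section{Asymptotic Pseudo-Trajectories}
\label{sec:APT}

\subsection{Basic properties and definitions}

For $f\in\B$ define the discrepancy
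\[
\epsilon_t(s)f=\int_{h(t)}^{h(t+s)}\alpha_uD^f_u\dif u,\qquad D^f_u:=f(X_u)-\Pi(\mu_u)f.
\]
By \eqref{eq:mu}, the map $u\mapsto\mu_uf$ is locally absolutely continuous, with derivative $\alpha_u(f(X_u)-\mu_uf)=\alpha_u(F(\mu_u)f+D_u^f)$ almost everywhere. Integrating over $[h(t),h(t+s)]$ and changing variables by \eqref{eq:clock}, we get
\begin{equation}
\zeta_{t+s}f=\zeta_tf+\int_0^sF(\zeta_{t+u})f\dif u+\epsilon_t(s)f.
\label{eq:zeta}
\end{equation}
The bound \eqref{eq:Lip} involves only the test functions $Kf$ and $K1$. This allows a direct comparison of \eqref{eq:zeta} with \eqref{eq:ODE}.

\begin{lemma}
\label{lem:Gronwall}
Let $\cG\subset\B$ satisfy $1\in\cG$ and $K\cG\subset\cG$. Consider a sample path on which, for all $f\in\cG$ and $T>0$,
\begin{equation}
\lim_{t\to\infty}\sup_{s\in[0,T]}|\epsilon_t(s)f|=0.
\label{eq:eps}
\end{equation}
On this path, for all $f\in\cG$ and $T>0$,
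\[
\Delta_t(T,f):=\sup_{s\in[0,T]}|\zeta_{t+s}f-\Phi_s(\zeta_t)f|\longrightarrow0\qquad(t\to\infty).
\]
\end{lemma}

\begin{proof}
Subtract \eqref{eq:ODE}, with $\mu=\zeta_t$, from \eqref{eq:zeta}. By \eqref{eq:Lip},
\begin{multline*}
\Delta_t(T,f)\le\sup_{s\in[0,T]}|\epsilon_t(s)f|\\
+\int_0^T\big(\Delta_t(u,f)+\rho\,\Delta_t(u,Kf)+\rho\,\Delta_t(u,K1)\big)\dif u.
\end{multline*}
Every $\Delta_t$ is at most $2$, so the nondecreasing function
\[
v(T)=\sup_{f\in\cG}\,\limsup_{t\to\infty}\Delta_t(T,f)
\]
is bounded. The reverse Fatou lemma, along an arbitrary sequence $t_n\to\infty$, gives $v(T)\le(1+2\rho)\int_0^Tv(u)\dif u$. By Gronwall's inequality $v=0$.
\end{proof}

\subsection{The coupling}

\begin{lemma}
\label{lem:coupling}
For $f\in\B$ and $0\le s<t$, almost surely
\[
\big|\E[D_t^f\mid\F_s]\big|\le2\e^{-\kl(t-s)}+\big(2\ku(t-s)+4\rho\big)\int_s^t\alpha_u\dif u.
\]
\end{lemma}

\begin{proof}
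Condition on $\F_s$, and put
\[
p=1-\frac{r+g(s)}{r+g(t)}=1-\e^{-\int_s^t\alpha_u\dif u},\qquad\text{so that}\quad0<p\le\int_s^t\alpha_u\dif u.
\]
The numerator in \eqref{eq:mu} increases with time, so $\mu_u\ge(1-p)\mu_s$ for $u\in[s,t]$. That is,
\begin{equation}
\mu_u=(1-p)\mu_s+p\,\nu_u,
\label{eq:split}
\end{equation}
where $\nu_u$ is a probability measure determined by the path of $X$ before time $u$.

Give each Poisson point $\sigma_j\in(s,t]$ two further independent marks: a sample $V_j$ from $\mu_s$, and a coin which shows tails with probability $p$. If $X$ is killed at $\sigma_j$, send it to $V_j$ on heads and to a fresh sample from $\nu_{\sigma_j}$ on tails. By \eqref{eq:split} this does not change the law of $X$.

Start a second particle $Z$ at time $s$ from an independent sample of $\Pi(\mu_s)$. It uses the same points and marks: it is killed at $\sigma_j$ if $U_j\le\kappa(Z_{\sigma_j-})$, and then goes to $V_j$ whatever the coin shows. On each of the intervals into which the Poisson points cut $[s,t]$, the two particles follow the same diffusion path if they begin that interval at the same place, and independent diffusion paths otherwise. Viewed alone, $Z$ is an FR($\mu_s$) process, so $Z_t\sim\Pi(\mu_s)$ by Lemma \ref{lem:inv}.

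Suppose that some point in $(s,t]$ has $U_j\le\kl$, and that no coin shows tails. Then both particles go to $V_j$ at time $\sigma_j$, and they stay together up to time $t$. The first condition fails with probability $\e^{-\kl(t-s)}$, and the expected number of tails is $\ku(t-s)p$. Hence
\[
\big|\E[f(X_t)\mid\F_s]-\Pi(\mu_s)f\big|\le2\,\P(X_t\ne Z_t\mid\F_s)\le2\e^{-\kl(t-s)}+2\ku(t-s)p.
\]
Finally, $\|\mu_t-\mu_s\|_1\le2p$ by \eqref{eq:split}, so $|\Pi(\mu_t)f-\Pi(\mu_s)f|\le4\rho p$ by \eqref{eq:Lip}.
\end{proof}

\subsection{Bounding the discrepancy}

\begin{proposition}
\label{prop:noise}
For each $f\in\B$, almost surely \eqref{eq:eps} holds for all $T>0$.
\end{proposition}

\begin{proof}
Fix an integer $\ell\ge1$ and cut time into the blocks $B_k=[k\ell,(k+1)\ell]$. Put $a_k=\int_{B_k}\alpha_u\dif u$ for $k\ge0$, and
\[
I_k=\int_{B_k}\alpha_uD_u^f\dif u,\qquad J_k=\E[I_k\mid\F_{(k-1)\ell}]\qquad(k\ge1).
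\]
By Cauchy--Schwarz, $\sum_ka_k^2\le\ell\int_0^\infty\alpha_u^2\dif u<\infty$. In particular $a_k\to0$.

The variable $I_k-J_k$ is $\F_{(k+1)\ell}$-measurable, has mean zero given $\F_{(k-1)\ell}$, and is bounded in absolute value by $4a_k$. Its partial sums over even $k$, and over odd $k$, are therefore two $L^2$-bounded martingales. Thus $\sum_k(I_k-J_k)$ converges almost surely.

For $u\in B_k$ we have $\ell\le u-(k-1)\ell\le2\ell$. Lemma \ref{lem:coupling} and Fubini's theorem give, almost surely,
\[
|J_k|\le a_k\big(2\e^{-\kl\ell}+4(\ku\ell+\rho)(a_{k-1}+a_k)\big),
\]
which is at most $3\e^{-\kl\ell}a_k$ for all large $k$.

Now let $s\le T$ and $n=\lfloor h(t)/\ell\rfloor$. The interval $[h(t),h(t+s)]$ consists of at most two partial blocks and a run of whole blocks, all of index at least $n$. By \eqref{eq:clock}, the $a_k$ of the whole blocks sum to at most $T$. So for large $t$,
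\[
\sup_{s\in[0,T]}|\epsilon_t(s)f|\le4\sup_{k\ge n}a_k+\sup_{n\le i\le j}\Big|\sum_{k=i}^j(I_k-J_k)\Big|+3T\e^{-\kl\ell}.
\]
Outside one null set, the first two terms tend to $0$ as $t\to\infty$ for every integer $\ell$. Let $t\to\infty$ and then $\ell\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $f_0=1$ and $\cG=\{K^kf_i:i,k\ge0\}$. This family is countable, so by Proposition \ref{prop:noise} the hypothesis of Lemma \ref{lem:Gronwall} holds almost surely. On that event, for every $T>0$, dominated convergence gives
\[
\sup_{s\in[0,T]}d_w\big(\zeta_{t+s},\Phi_s(\zeta_t)\big)\le\sum_{i\ge1}2^{-i}\Delta_t(T,f_i)\longrightarrow0.\qedhere
\]
\end{proof}

\begin{remark}
The proof never differentiates $\alpha$, and this matters for covering all the weights allowed in \cite{WRS}. There, the estimate of the term $\epsilon^{(2)}$ has $\alpha'$ where $|\alpha'|$ is needed. This is harmless when $\alpha$ is eventually monotone, as it is for $\eta_t=t^k$. However, $\eta_t=2+\sin t$ also satisfies the assumptions of \cite{WRS}. For this weight $\alpha_t'=\cos t/(2t)+O(t^{-2})$, and $\int_{h(t)}^{h(t+1)}|\alpha_u'|\dif u$ does not tend to zero. Proposition \ref{prop:noise} applies to such weights without change.
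\end{remark}

\subsection{Proof of Corollary \ref{cor:conv}}

Lemma \ref{lem:QSD} gives the existence and uniqueness of $\pi$. Since $d_w(\mu,\nu)\le\|\mu-\nu\|_1$, Theorem \ref{thm:main} implies that almost surely, for every $T>0$,
\[
\limsup_{t\to\infty}d_w(\mu_t,\pi)=\limsup_{t\to\infty}d_w(\zeta_{t+T},\pi)\le\sup_{\mu\in\PM}\|\Phi_T(\mu)-\pi\|_1.
\]
By Proposition \ref{prop:attract} the right-hand side tends to $0$ as $T\to\infty$.\qed

\section{Some comments on noncompact manifolds}
\label{sec:noncompact}

Neither compactness nor the transition density is used in Lemmas \ref{lem:inv}, \ref{lem:Gronwall} and \ref{lem:coupling}, in Proposition \ref{prop:noise}, or in deriving \eqref{eq:ODE}. Let $Y$ be any nonexplosive diffusion on a possibly noncompact manifold, and let Assumptions \ref{as:kappa} and \ref{as:eta} hold. Taking $\cG=\{K^kf,K^k1:k\ge0\}$ shows that, for each $f\in\B$, almost surely
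\[
\lim_{t\to\infty}\sup_{s\in[0,T]}|\zeta_{t+s}f-\Phi_s(\zeta_t)f|=0\qquad\text{for all }T>0.
\]
No tightness of the occupation measures is required for this.

Compactness does enter Corollary \ref{cor:conv}, through the uniformity in $\mu$ in Lemma \ref{lem:QSD}. Without that uniformity one needs further control of $(\mu_t)$, such as the Lyapunov conditions of \cite{MV}. The upper bound on $\kappa$ is used throughout, so the argument does not cover the unbounded killing rates that arise in Monte Carlo applications on $\R^d$.

\end{document}
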